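\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\precprec}{\prec\mathrel{\mkern-5mu}\prec}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The greatest prime factor of quadratic polynomials]{On the greatest prime factor of quadratic polynomials: a short proof}
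\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grimmelt and Merikoski that $an^2+h$ has a prime factor exceeding $X^{1.312}$ for some $n\in[X,2X]$, with the same uniformity in $a$ and $h$. The only input from automorphic forms is Selberg's spectral gap. The sieve runs on one bilinear estimate and a crude bound for primes close to $X$, and its integrals are bounded in closed form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study large prime factors of $f(n)=an^2+h$ and give a new proof of a theorem of Grimmelt and Merikoski \cite[Theorem 1.1]{GM}. Their result is a step towards Landau's problem on primes $n^2+1$. It is uniform in the coefficients, provided that $f$ does not have too many roots modulo primes. Let $\varrho(k)$ be the number of roots of $f$ in $\Z/k\Z$.

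\begin{theorem}\label{thm:main}
There are absolute constants $\eps>0$ and $X_0$ with the following property. Let $X\geq X_0$, and let $a\leq X^{\eps}$ and $h\leq X^{1+\eps}$ be coprime positive integers with $h$ square-free. If
\begin{align}\label{eq:hyp}
\sum_{Y\leq p<Z}\frac{\varrho(p)\log p}{p}\leq \log\frac ZY+\eps\log X\qquad\text{whenever } X^\eps<Y<Z\leq X^2,
\end{align}
then $an^2+h$ has a prime factor exceeding $X^{1.312}$ for some integer $n\in[X,2X]$.
\end{theorem}

In \cite{GM} the right-hand side of the hypothesis is $(1+\eps)\log(Z/Y)+1/\eps$. That hypothesis, with $\eps/3$ in place of $\eps$, implies \eqref{eq:hyp} once $\log X\geq 9/\eps^2$. The threshold in \cite{GM} is printed as $X>1/\eps$. We read it as saying that $X$ is large in terms of $\eps$, because the hypothesis there is empty while $\log X\leq 1/(5\eps)$.

The zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions, recently announced in \cite{OAI}, implies \eqref{eq:hyp} for all large $X$ by the explicit formula. Combined with it, Theorem \ref{thm:main} holds without \eqref{eq:hyp}, which also covers the printed threshold. Our proof does not use \cite{OAI}.

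\subsection{Arithmetic information}
For an interval $I\subseteq[X,2X]$ put
\begin{align*}
A(k;I):=\#\{\ell\in I\cap\Z: k\mid f(\ell)\},\qquad r(k;I):=A(k;I)-\frac{\varrho(k)}{k}|I|.
\end{align*}
We omit $I$ when $I=[X,2X]$. Following \cite{GM}, we abbreviate $|A|\leq X^{o(1)}B$ to $A\precprec B$. In the next two statements $a\precprec 1$ and $h\precprec X$ are coprime positive integers and $h$ is square-free. Neither statement needs \eqref{eq:hyp}.

\begin{theorem}[Bilinear estimate]\label{thm:bilinear}
Fix $\eta>0$. Let $M,N\geq1$ satisfy $M\leq X^{1-\eta}$ and $MN^4\leq X^{2-\eta}$. Then for any complex numbers $|\beta_n|\leq1$,
\begin{align*}
\sum_{m\leq M}\ \sup_{I\subseteq[X,2X]}\Bigl|\sum_{n\leq N}\beta_n\, r(mn;I)\Bigr|\precprec X^{1-\eta/16}.
\end{align*}
\end{theorem}

\begin{proposition}[Primes close to $X$]\label{prop:middle}
For $X\leq P\leq X^{1.01}$ we have
\begin{align*}
\sum_{P\leq p<2P}A(p)\ll \frac{X}{\log X}.
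\end{align*}
\end{proposition}

The range in Theorem \ref{thm:bilinear} is the Type II range of \cite{GM}. Any power saving would do for our purposes.

\subsection{Outline of the proof}
By Chebyshev's method, the primes $p>X$ contribute at least $(1-O(\eps))X\log X$ to $\sum_p A(p)\log p$. The task is to show that those below $X^{1.312}$ contribute less. For $n^2+1$ this approach gave the exponents $1.1$ (Hooley \cite{Hooley}), $1.202$ (Deshouillers and Iwaniec \cite{DI}), $1.218$ (de la Bret\`eche and Drappeau \cite{BD}), $1.279$ (Merikoski \cite{Mer}) and $1.3$ (Pascadi \cite{Pascadi}).

The proof of $1.312$ in \cite{GM} has three layers. The first is a general theorem on automorphic kernels on $\mathrm{SL}_2(\R)$, proved in the companion paper \cite{GMkernel}. The second consists of a Type I and a Type II estimate deduced from it. The third is the version of Harman's sieve in \cite{Mer}, whose integrals, of dimension up to four, are evaluated by computer. Li \cite{Li} has since recomputed these integrals and obtained $1.317$ by the same proof, under a two-sided hypothesis. We do not try to optimise the exponent. We shorten the argument by making two changes.

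\emph{The spectral argument needs only a majorant.} Before applying Cauchy--Schwarz we average over shifts $\ell\mapsto\ell+mv$, as in van der Corput's method. This leaves a sum of squares
\begin{align*}
\sum_{Q}\Bigl|\sum_v\psi(v)\sum_{n\mid Q(v,1)}\beta_n\Bigr|^2
\end{align*}
over the quadratic forms $Q$ of determinant $ah$ whose roots lie in a large hyperbolic ball. The weights $\psi(v)$ do not depend on $Q$, and the ball may be replaced by any majorant. We take a convolution of three balls. The spectral gap is applied to the middle ball, and the outer two lead to elementary counting problems. Triple convolutions appear in \cite[Section 1.4]{GMkernel} as a model case, used to explain the general theorem. Our observation is that the model case is enough.

\emph{The bilinear estimate replaces the Type I estimate.} We sieve a divisor $k\approx X^\alpha$ of $f(\ell)=ck$ and must count its multiples of a given $d$. If $d$ has a factor between $X^{\alpha-1}$ and $X^{(2-\alpha)/3}$, we apply Theorem \ref{thm:bilinear} to the modulus $k$. If $d=d_1d_2$ with $d_1<X^{\alpha-1}$ and $d_2<X^{1/4}$, we switch to the complementary divisor $c$ and apply the same theorem to the modulus $cd_1\cdot d_2$. Two explicit choices of sieve weights then suffice. Switching fails for $\alpha$ very close to $1$, and Proposition \ref{prop:middle} covers that range.

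The other ideas are borrowed. The passage to Heegner points follows Duke, Friedlander and Iwaniec \cite{DFI}. The use of Cauchy--Schwarz over a modulus together with a root goes back to Iwaniec \cite{IwP2} and Merikoski \cite{Mer}. Absorbing the sum over levels by a divisor bound, which makes the size of the spectral gap irrelevant, is the central idea of \cite{GM}; our Section \ref{sec:kernels} is a shorter counterpart of their Section 4. Controlling small eigenvalues by counting is in the spirit of Sarnak and Xue \cite{SX}. Our weights for $\alpha<8/7$ come from \cite{Mer}, following Harman \cite{Harman}. The factorisation of the linear sieve is due to Iwaniec \cite{IwLinear}, and switching is familiar from the work of Chen \cite{Chen}. We quote no result from \cite{GM,GMkernel,Mer}.

\subsection{Notations}
If Theorem \ref{thm:main} were false, there would be a sequence of counterexamples with $\eps\to0$ and $X\to\infty$. We therefore assume throughout that $X\to\infty$, that $a\precprec1$, and that
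\begin{align*}
H:=ah\precprec X.
\end{align*}
Constants in $O(\cdot)$ and $\ll$ are absolute unless a subscript says otherwise, while $o(1)$ may depend on the fixed parameter $\eta$. By Hensel's lemma and the assumptions on $a$ and $h$, we have $\varrho(p^j)\leq2$ for odd $p$ and $\varrho(2^j)\leq4$. So $\varrho(k)\precprec1$ for $k\leq X^{O(1)}$, and the same holds for the number of divisors of $k$. On $[X,2X]$ we have $X^2\leq f\leq5aX^2$.

We write $P(y)=\prod_{p<y}p$ and $\Gamma=\mathrm{PSL}_2(\Z)$. The group $\Gamma$ acts on the upper half-plane $\HH$, with measure $y^{-2}\dd x\dd y$, and transitively on the projective line $\PP^1_n$ over $\Z/n\Z$. An integer $v$ also denotes the point $(v:1)\in\PP^1_n$.

\section{Technical result}
For $z,w\in\HH$ let $t(z,w)\geq1$ be the exponential of their hyperbolic distance. Then $t+t^{-1}=2+|z-w|^2/(\Im z\Im w)$, so that
\begin{align}\label{eq:ball}
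t(z,w)\leq T\quad\Longrightarrow\quad T^{-1}\leq\frac{\Im z}{\Im w}\leq T\quad\text{and}\quad|z-w|^2\leq T\Im z\Im w.
\end{align}
Define
\begin{align*}
b_T(z,w):=\one\{t(z,w)\leq T\},\qquad k_T(z,w):=\frac{\one\{t(z,w)\leq T^2\}}{t(z,w)^{1/2}},
\end{align*}
and let $|b_T|\ll T$ be the area of the ball $t(z,i)\leq T$. The convolution $b*b'$ is the integral of $b(z,\zeta)b'(\zeta,w)$ over $\zeta\in\HH$. For $T_0,T_1,T_2\geq10$ our majorant is
\begin{align*}
K:=b_{T_1}*b_{T_0}*b_{T_2}\geq0.
\end{align*}

\begin{lemma}\label{lem:balls}
Let $T\geq10$.
\begin{enumerate}
\item[(i)] If $t(z,w)\leq T_0T_1T_2/100$, then $K(z,w)\geq1$.
\item[(ii)] We have $b_T*b_T\ll Tk_T$.
\item[(iii)] For any congruence subgroup $\Gamma'$, convolution with $b_T$ has norm $O(T^{3/4})$ on the functions of mean zero in $L^2(\Gamma'\backslash\HH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cut the geodesic from $z$ to $w$ into three pieces of lengths at most $\log T_1-1$, $\log T_0-2$ and $\log T_2-1$. The integrand defining $K$ equals $1$ on the product of the unit balls around the two cut points, and each of these has area greater than $1$.

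(ii) We may take $z=i$ and $w=it$ with $1\leq t\leq T^2$. By \eqref{eq:ball}, a point $x+iy$ in both balls has $y\geq t/T$ and $|x|\leq(Ty)^{1/2}$. This region has area $4Tt^{-1/2}$.

(iii) The operator is a function of the Laplacian. Its value at the spectral point $s(1-s)$ is the integral of $y^s$ over the ball $t(z,i)\leq T$; see \cite[Section 1.8 and Chapter 7]{IwSpec}. By Selberg's theorem \cite{Selberg}, the spectrum on functions of mean zero lies in $[3/16,\infty)$, so we may take $1/2\leq\Re s\leq3/4$. By \eqref{eq:ball} the integral is at most $2T^{1/2}\int_{1/T}^Ty^{\Re s-3/2}\dd y\ll T^{3/4}$ in absolute value.
\end{proof}

Let $\Omega$ be a finite $\Gamma$-set whose stabilisers are congruence subgroups. Let $\Lambda\subseteq\HH$ be a finite set of $\Gamma$-inequivalent points, and let $\cS\subseteq\Gamma\Lambda\times\Omega$ be invariant under the diagonal action. Define a $\Gamma$-invariant density on $\Omega$ by
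\begin{align}\label{eq:delta}
\delta(\xi):=\frac3\pi\sum_{z\in\Lambda}\frac{1}{|\Gamma_z|}\,\mathbb E_\gamma\one\{(z,\gamma\xi)\in\cS\}.
\end{align}
Here $\Gamma_z$ is the stabiliser of $z$, and $\mathbb E_\gamma$ is the average over the finite group of permutations of $\Omega$ induced by $\Gamma$.

\begin{proposition}\label{prop:gap}
For any $w\in\HH$ and $\phi:\Omega\to\R$ we have
\begin{align*}
\sum_{(z,\xi)\in\cS}\phi(\xi)K(w,z)=|b_{T_0}||b_{T_1}||b_{T_2}|\sum_{\xi\in\Omega}\phi(\xi)\delta(\xi)+O\bigl(T_0^{3/4}(T_1T_2E_1E_2)^{1/2}\bigr),
\end{align*}
where
\begin{align*}
E_1&:=\sum_{\gamma\in\Gamma}k_{T_1}(w,\gamma w)\sum_{\xi\in\Omega}|\phi(\xi)\phi(\gamma\xi)|,\\
E_2&:=\sum_{z\in\Lambda}\sum_{z'\in\Gamma\Lambda}k_{T_2}(z,z')\,\#\{\xi:(z,\xi)\in\cS,\ (z',\xi)\in\cS\}.
\end{align*}
\end{proposition}

\begin{proof}
We work in $L^2(\Gamma\backslash(\HH\times\Omega))$. Let $F_1$ and $F_2$ be the sums of all $\Gamma$-translates of the functions
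\begin{align*}
(\zeta,\xi)\mapsto\phi(\xi)b_{T_1}(w,\zeta)\qquad\text{and}\qquad(\zeta,\xi)\mapsto\sum_{\substack{z\in\Lambda\\(z,\xi)\in\cS}}\frac{b_{T_2}(\zeta,z)}{|\Gamma_z|}.
\end{align*}
Thus $F_2(\zeta,\xi)=\sum_{z:(z,\xi)\in\cS}b_{T_2}(\zeta,z)$. By unfolding, the sum in the proposition equals $\langle F_1,b_{T_0}*F_2\rangle$. By unfolding and Lemma \ref{lem:balls}(ii) we have $\|F_j\|^2\ll T_jE_j$.

Each orbit $\Gamma\xi$ gives one component $\Gamma_\xi\backslash\HH$ of the quotient, of area $\frac\pi3|\Gamma\xi|$. The mean of $F_2$ on this component is $|b_{T_2}|\delta(\xi)$, and these means give the main term. What remains of $F_2$ has mean zero on every component, so by Lemma \ref{lem:balls}(iii) it contributes $O(T_0^{3/4}\|F_1\|\|F_2\|)$.
\end{proof}

\section{Parametrisation by quadratic forms}
Let $\QQ$ be the set of forms
\begin{align*}
Q(x,y)=\fa x^2+2\fb xy+\fc y^2,\qquad\fa,\fb,\fc\in\Z,\quad\fa>0,\quad\fa\fc-\fb^2=H.
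\end{align*}
We identify $Q$ with its Heegner point $(-\fb+i\sqrt H)/\fa$, the root of $Q(z,1)$ in $\HH$. The action of $\gamma\in\Gamma$ is then $Q\mapsto Q\circ\gamma^{-1}$. A point $(x:y)\in\PP^1_n$ is a \emph{zero} of $Q$ if $n\mid Q(x,y)$, and this relation is $\Gamma$-invariant. From now on $\Lambda$ is a set of reduced representatives for $\Gamma\backslash\QQ$, so that $2|\fb|\leq\fa\leq2\sqrt H$ on $\Lambda$.

\begin{lemma}\label{lem:zeros}
Let $n\leq X^{O(1)}$. Then $-H$ has $\precprec1$ square roots modulo $n$, and each $Q\in\QQ$ has $\precprec1$ zeros in $\PP^1_n$. In particular, $\#\Lambda\precprec\sqrt H$.
\end{lemma}

\begin{proof}
Let $g_p$ be the largest power of $p$ whose square divides $H$. Then $\prod_pg_p\leq\sqrt a$, and $-H$ has at most $4g_p$ square roots modulo any power of $p$. The identity $\fa Q(x,1)=(\fa x+\fb)^2+H$ embeds the zeros $(x:1)$ modulo $p^j$ into the square roots of $-H$ modulo $p^{j+v_p(\fa)}$. The zeros $(1:y)$ are treated in the same way, so there are at most $8g_p$ zeros modulo $p^j$. Now apply the Chinese remainder theorem.
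\end{proof}

To a pair $(m,\ell)$ with $m\geq1$ and $m\mid f(\ell)$ we attach the form $Q_{m,\ell}\in\QQ$ with $(\fa,\fb,\fc)=(am,a\ell,f(\ell)/m)$. This is a bijection onto the forms with $a\mid\fa$ and $a\mid\fb$. We have
\begin{align}\label{eq:shift}
Q_{m,\ell}(v,1)=\frac{f(\ell+mv)}m,
\end{align}
and $t=t(iR,Q_{m,\ell})$ satisfies
\begin{align}\label{eq:distance}
t+t^{-1}=\frac1{\sqrt H}\Bigl(amR+\frac{f(\ell)}{mR}\Bigr).
\end{align}
In particular,
\begin{align}\label{eq:inball}
t(iX/M,Q_{m,\ell})\leq\frac{7aX}{\sqrt H}\qquad\text{for }M\leq m<2M,\quad X\leq\ell\leq2X.
\end{align}

\section{Upper bounds for the two kernels}\label{sec:kernels}
The two propositions below bound $E_2$ and $E_1$, respectively. In this section $T,N\geq1$, and $T,N,R,R^{-1}$ are all at most $X^{O(1)}$.

\subsection{Heegner points}
Let $Z_n(Q,Q')$ be the number of common zeros of $Q$ and $Q'$ in $\PP^1_n$.

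\begin{proposition}\label{prop:heegner}
We have
\begin{align}
\sum_{Q\in\Lambda}\sum_{Q'\in\QQ}k_T(Q,Q')&\precprec HT,\label{eq:heegner1}\\
\sum_{Q\in\Lambda}\sum_{Q'\in\QQ}k_T(Q,Q')\Bigl(\sum_{n\leq N}Z_n(Q,Q')\Bigr)^2&\precprec HT+N^2\sqrt H.\label{eq:heegner2}
\end{align}
\end{proposition}

\begin{proof}
Fix $Q\in\Lambda$ and suppose that $t(Q,Q')\leq u^2$. By \eqref{eq:ball} we have $\fa'\leq u^2\fa$, and $\fb'/\fa'$ lies within $u(H/\fa\fa')^{1/2}$ of $\fb/\fa$. Also $\fb'$ is a square root of $-H$ modulo $\fa'$. Hence the number of such $Q'$ is
\begin{align*}
\precprec\sum_{\fa'\leq u^2\fa}\Bigl(1+u\Bigl(\frac H{\fa\fa'}\Bigr)^{1/2}\Bigr)\ll u^2\sqrt H.
\end{align*}
Summing over dyadic $u\ll T$ and over $Q$ gives \eqref{eq:heegner1}.

In \eqref{eq:heegner2} the terms $Q'=Q$ contribute $\precprec N^2\sqrt H$ by Lemma \ref{lem:zeros}. If $Q'\neq Q$, the two forms have no common complex root, so their resultant is a non-zero integer of size $X^{O(1)}$. It is divisible by every $n$ with $Z_n(Q,Q')\neq0$. Thus $\sum_nZ_n(Q,Q')\precprec1$, and \eqref{eq:heegner1} applies.
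\end{proof}

\subsection{Integer shifts}
Let $V\geq1$, and let $\psi:\Z\to\R$ be supported on $|v|\leq X^{O(1)}$, with $|\psi(v)|\leq1/V$ and $\sum_v|\psi(v)|\leq2$. Put
\begin{align*}
\Psi_n(\gamma):=\sum_{\substack{v,v'\in\Z\\\gamma v=v'\text{ in }\PP^1_n}}|\psi(v)\psi(v')|.
\end{align*}

\begin{proposition}\label{prop:shifts}
We have
\begin{align}\label{eq:shifts1}
\sum_{\gamma\in\Gamma}k_T(iR,\gamma iR)\precprec T+R+R^{-1},
\end{align}
and for $R\geq1$,
\begin{align}\label{eq:shifts2}
\sum_{\gamma\in\Gamma}k_T(iR,\gamma iR)\Bigl(\sum_{n\leq N}\Psi_n(\gamma)\Bigr)^2\precprec T+R+\frac{N^2}V.
\end{align}
\end{proposition}

\begin{proof}
For $\gamma=\bigl(\begin{smallmatrix}a_0&b_0\\c_0&d_0\end{smallmatrix}\bigr)$ and $t=t(iR,\gamma iR)$ we have
\begin{align*}
t+t^{-1}=a_0^2+(b_0/R)^2+(c_0R)^2+d_0^2.
\end{align*}
Among the $\gamma$ with $t\leq u^2$, there are $O(u(R+R^{-1}))$ with $b_0c_0=0$. There are $\precprec u^2$ others, as we see by choosing $a_0,d_0$ and applying the divisor bound to $a_0d_0-1$. Dyadic summation gives \eqref{eq:shifts1}.

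If $\gamma v=v'$ in $\PP^1_n$, then $n$ divides $a_0v+b_0-v'(c_0v+d_0)$. Let $\Psi_\infty(\gamma)$ be the sum of $|\psi(v)\psi(v')|$ over the pairs for which this integer is zero. Each $v$ occurs in at most one such pair, so $\Psi_\infty(\gamma)\leq2/V$. By the divisor bound,
\begin{align*}
\Bigl(\sum_{n\leq N}\Psi_n(\gamma)\Bigr)^2\precprec\bigl(1+N\Psi_\infty(\gamma)\bigr)^2\ll1+\frac{N^2}V\Psi_\infty(\gamma).
\end{align*}
The first term is handled by \eqref{eq:shifts1}. For given $v,v'$, the integer above vanishes exactly for
\begin{align*}
\gamma=\pm\begin{pmatrix}1&v'\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c_0&1\end{pmatrix}\begin{pmatrix}1&-v\\0&1\end{pmatrix},\qquad c_0\in\Z.
\end{align*}
Since $R\geq1$, we have $k_T(iR,\gamma iR)\ll\one\{|c_0|\leq2T\}/(1+|c_0|)$. Hence $\sum_\gamma k_T(iR,\gamma iR)\Psi_\infty(\gamma)\ll\log2T$, and \eqref{eq:shifts2} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:bilinear}}
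The hypotheses persist when $M$ is decreased, so it suffices to treat $M\leq m<2M$. Since $|r(k;I)|\leq\varrho(k)$, we may assume that $MN\geq X^{1-\eta/4}$. Put
\begin{align*}
R:=X/M,\qquad V:=\lfloor RX^{-\eta/2}\rfloor,\qquad U:=\lceil X^2\rceil,\qquad\psi:=\frac1V\one_{[1,V]}-\frac1U\one_{[1,U]}.
\end{align*}
Then $X^\eta\leq R\leq NX^{\eta/4}$, so $V\gg X^{\eta/2}$ and $R\leq N^2/V$. For $Q\in\QQ$ define
\begin{align*}
S(Q):=\sum_v\psi(v)\sum_{\substack{n\leq N\\n\mid Q(v,1)}}\beta_n.
\end{align*}

\subsection{Reduction to a sum of squares}
Fix $m$ and $I$, and consider
\begin{align*}
B(v):=\sum_{n\leq N}\beta_n\,\#\{\ell\in I\cap\Z:mn\mid f(\ell+mv)\}.
\end{align*}
For $1\leq v\leq V$, translating $I$ by $mv$ adds or removes $O(\varrho(m)V)$ integers $\ell$ with $m\mid f(\ell)$. So $B(v)-B(0)\precprec V$ by the divisor bound. On the other hand, counting first $\ell$ and then $v$ for each root of $f$ modulo $mn$ gives
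\begin{align*}
\frac1U\sum_{v=1}^UB(v)=\sum_{n\leq N}\beta_n\varrho(mn)\Bigl(\frac{|I|}m+O(1)\Bigr)\Bigl(\frac1n+O\Bigl(\frac1U\Bigr)\Bigr)=\sum_{n\leq N}\beta_n\frac{\varrho(mn)}{mn}|I|+O(X^{o(1)}).
\end{align*}
Subtracting the two averages and using \eqref{eq:shift}, we get
\begin{align*}
\sum_{n\leq N}\beta_nr(mn;I)=\sum_{\substack{\ell\in I\\m\mid f(\ell)}}S(Q_{m,\ell})+O(X^{o(1)}V).
\end{align*}
We take absolute values, extend $I$ to $[X,2X]$ and sum over $m$. The error terms add up to $\precprec MV\leq X^{1-\eta/2}$, and there are $\precprec X$ pairs $(m,\ell)$. By Cauchy--Schwarz, \eqref{eq:inball} and Lemma \ref{lem:balls}(i), it now suffices to prove that
\begin{align}\label{eq:variance}
\sum_{Q\in\QQ}K(iR,Q)|S(Q)|^2\precprec X^{1-\eta/8}
\end{align}
for some $T_0,T_1,T_2\geq10$ with $T_0T_1T_2=700aX/\sqrt H$. We choose
\begin{align*}
T_1:=10N^2/V,\qquad T_2:=10(1+N^2/\sqrt H).
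\end{align*}
The hypotheses give $MN^2\leq X^{3/2-\eta}$, and therefore
\begin{align*}
T_1T_2\sqrt H\ll X^{\eta/2-1}(MN^2\sqrt H+MN^4)\precprec X^{1-\eta/2}.
\end{align*}
Thus $T_0\geq X^{\eta/2-o(1)}$.

We expand the square in \eqref{eq:variance} and apply Proposition \ref{prop:gap} to the coefficient of $\beta_{n_1}\overline{\beta_{n_2}}$. Here $w=iR$ and $\Omega=\PP^1_{n_1}\times\PP^1_{n_2}$. The set $\cS$ consists of the $(Q,\xi)$ for which both coordinates of $\xi$ are zeros of $Q$, and $\phi(\xi)$ is the sum of $\psi(v_1)\psi(v_2)$ over the integer pairs $(v_1,v_2)$ reducing to $\xi$. We do not need $n_1$ and $n_2$ to be coprime.

\subsection{The error terms}
By \eqref{eq:shifts2} and \eqref{eq:heegner2},
\begin{align*}
\sum_{n_1,n_2\leq N}E_1\precprec T_1+R+\frac{N^2}V\ll T_1,\qquad\sum_{n_1,n_2\leq N}E_2\precprec HT_2+N^2\sqrt H\ll HT_2.
\end{align*}
By Cauchy--Schwarz, the error terms contribute to \eqref{eq:variance}
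\begin{align*}
\precprec T_0^{3/4}T_1T_2\sqrt H\precprec XT_0^{-1/4}\precprec X^{1-\eta/8}.
\end{align*}

\subsection{The main terms}
Let $n_0=\gcd(n_1,n_2)$. The density $\delta(v_1,v_2)$ is invariant under the translation by $n_2$ in $\Gamma$, which fixes the second coordinate. As a function of $v_1$ it therefore has periods $n_1$ and $n_2$, and hence period $n_0$. The sum of $\psi$ over any residue class is $O(1/V)$, so
\begin{align*}
\sum_{v_1}\psi(v_1)\delta(v_1,v_2)\ll\frac{n_0}{Vn_1}\sum_{v_1\bmod n_1}\delta(v_1,v_2).
\end{align*}
Insert \eqref{eq:delta} and use Lemma \ref{lem:zeros}. For given $Q$ and $\gamma$, the point $\gamma v_1$ is a zero of $Q$ for $\precprec1$ classes $v_1$. As $\gamma$ varies, $\gamma v_2$ is uniformly distributed on $\PP^1_{n_2}$, so it is a zero of $Q$ with probability $\precprec1/n_2$. The last sum is thus $\precprec\sqrt H/n_2$, and the main terms contribute
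\begin{align*}
\precprec\frac{T_0T_1T_2\sqrt H}V\sum_{n_1,n_2\leq N}\frac{\gcd(n_1,n_2)}{n_1n_2}\precprec\frac XV\ll X^{1-\eta/2}.
\end{align*}
This proves \eqref{eq:variance} and the theorem. \qed

\section{Proof of Proposition \ref{prop:middle}}
Here and in the next section, small primes are removed by the following sieve.

\begin{lemma}\label{lem:presieve}
Let $y\geq2$ and $s\geq20$. There are weights $|\theta_d|\leq1$, supported on divisors $d\leq y^s$ of $P(y)$, such that $\theta_1=1$, $\Theta:=1*\theta\geq0$ and
\begin{align*}
\sum_{\substack{k>1\\p\mid k\Rightarrow p<y}}\Theta(k)\frac{\varrho(k)}k\ll e^{-s}.
\end{align*}
\end{lemma}

\begin{proof}
The fundamental lemma of the sieve \cite[Lemma 6.8]{FI} provides weights with the stated support and positivity such that
\begin{align*}
\sum_d\theta_dg(d)\leq(1+O(e^{-s}))\prod_{p<y}(1-g(p))
\end{align*}
for any multiplicative $g$ with $0\leq g(p)<1$ and $\prod_{u\leq p<u'}(1-g(p))^{-1}\ll(\log u'/\log u)^2$ for $2\leq u<u'$. Define $g$ by $(1-g(p))^{-1}=\sum_{j\geq0}\varrho(p^j)p^{-j}$. With the term $k=1$ included, the sum in the lemma equals $\prod_{p<y}(1-g(p))^{-1}\sum_d\theta_dg(d)\leq1+O(e^{-s})$.
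\end{proof}

Take $y=X^{1/2000}$ and $s=20$, and let $T_0=7aX/\sqrt H$ and $T_1=T_2=10$. For $X^{0.99}\leq P\leq X^{1.01}$ put
\begin{align*}
\cN(P):=\sum_{m\geq1}\Theta(m)\sum_{\substack{\ell\in\Z\\m\mid f(\ell)}}K(iX/P,Q_{m,\ell}).
\end{align*}
By \eqref{eq:inball} and Lemma \ref{lem:balls}(i), it suffices to show that $\cN(P)\ll X/\log X$. We show that $\cN(P)$ is nearly independent of $P$, and then average over $P\leq X$, where it is easy to bound.

For $d\leq X^{0.01}$ apply Proposition \ref{prop:gap} with $\Omega=\PP^1_{ad}$ and with $\phi$ the indicator of $(1:0)$. Let $\cS$ be the invariant set of pairs $(Q,\xi)$ such that $\xi$ is a zero of $Q$ and $\bigl(\begin{smallmatrix}\fa&\fb\\\fb&\fc\end{smallmatrix}\bigr)\xi\equiv0\pmod a$. The forms paired with $(1:0)$ are exactly the $Q_{m,\ell}$ with $d\mid m$. The main term does not depend on $P$. By \eqref{eq:shifts1}, \eqref{eq:heegner1} and Lemma \ref{lem:zeros} we have $E_1\precprec X^{0.01}$ and $E_2\precprec H$, so the error is $\precprec X^{0.755}H^{1/8}\precprec X^{0.88}$. Summing over $d$ with the weights $\theta_d$ gives
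\begin{align}\label{eq:move}
\cN(P)=\cN(P')+O(X^{0.9})\qquad\text{for }P,P'\in[X^{0.99},X^{1.01}].
\end{align}

Now let $P'\leq X$. The kernel $K$ is bounded and vanishes for $t>100T_0$. By \eqref{eq:distance}, only terms with $m\ll P'$ and $|\ell|\ll X(m/P')^{1/2}$ occur in $\cN(P')$. For each such $m$ there are $O(\varrho(m)X(mP')^{-1/2})$ values of $\ell$, because $mP'\ll X^2$. Summing over the powers of two $P'\in[X^{0.99},X]$, we obtain
\begin{align*}
\sum_{P'}\cN(P')\ll X\sum_{m\leq X^2}\Theta(m)\frac{\varrho(m)}m\ll X\prod_{y\leq p\leq X^2}\Bigl(1+\frac2{p-1}\Bigr)\ll X
\end{align*}
by Lemma \ref{lem:presieve}. So $\cN(P')\ll X/\log X$ for some $P'$, and \eqref{eq:move} finishes the proof. \qed

\section{Proof of Theorem \ref{thm:main}}
We now assume \eqref{eq:hyp} with $\eps=o(1)$. Fix a small $\eta>0$ and a number $\alpha\in[1+3\eta,1.312]$. We shall bound the sum of $A(p)$ over the primes in $\cK:=(X^\alpha,X^{\alpha+\eta}]$. Put
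\begin{align*}
y_0:=X^{\eta^2},\qquad y_1:=X^{\alpha-1+2\eta},\qquad y_2:=X^{(2-\alpha)/3-\eta},\qquad D_1:=X^{\alpha-1-3\eta}.
\end{align*}
Call a square-free number $d$ \emph{good} if at least one of the following holds:
\begin{enumerate}
\item[(A)] $d$ has a divisor in $[y_1,y_2]$;
\item[(B)] $d=d_1d_2$ with $d_1\leq D_1$ and $d_2\leq X^{1/4}$.
\end{enumerate}

\subsection{The sieve weights}
We construct $\lambda_d\in\{0,\pm1\}$, supported on good $d$, such that $W:=1*\lambda$ is non-negative and equals $1$ at the primes in $\cK$.

\emph{Case 1: $y_1^2\leq y_2$, that is, $7\alpha\leq8-15\eta$.} Take $\lambda_d=\mu(d)\one\{d\mid P(y_2)\}$. A divisor $d<y_1$ of $P(y_2)$ satisfies (B) with $d_1=1$. A divisor $d\geq y_1$ satisfies (A). Indeed, either it has a prime factor in $[y_1,y_2)$, or multiplying its prime factors one at a time produces a divisor in $[y_1,y_1^2)$.

Here $W$ is the indicator of the integers coprime to $P(y_2)$. By Buchstab's theorem \cite[Theorem 7.11]{MV}, the number of these up to $x=y_2^u$ is $(\omega(u)+o(1))x/\log y_2$, uniformly for bounded $u\geq2$. We have $\omega(u)=(1+\log(u-1))/u\leq0.57$ on $[2,3]$, and the equation $(u\omega(u))'=\omega(u-1)$ extends this bound to all $u\geq2$. By partial summation,
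\begin{align}\label{eq:G1}
\sum_{k\in\cK}\frac{W(k)}k\leq\eta G_1(\alpha)+O(\eta^2),\qquad G_1(\alpha):=\frac{1.71}{2-\alpha}.
\end{align}

\emph{Case 2: $y_1^2>y_2$.} Put $D_2:=\max\{y_2,X^{1/4}\}$ and $D:=D_1D_2$, and note that $D\leq y_1^3$. Let $\mathcal D$ be the set of products $p_1\cdots p_j$ with $j\geq0$ and $p_1>\dots>p_j$ such that $p_1\cdots p_{i-1}p_i^3<D$ for all odd $i\leq j$. The upper bound linear sieve \cite[Theorem 11.12 and Section 12.1]{FI}, with sifting limit $D^{1/3}$ and $F(3)=2e^\gamma/3$, gives
\begin{align*}
\sum_{d\mid k,\,d\in\mathcal D}\mu(d)\geq0\quad\text{for all }k,\qquad\sum_{d\in\mathcal D}\frac{\mu(d)}d\leq\frac{2+o(1)}{\log D}.
\end{align*}
Let $\mathcal E$ be the set of products of at most two distinct primes from $[y_1,y_2]$, so that $\mathcal E=\{1\}$ if $y_1>y_2$. Members of $\mathcal D$ have all prime factors below $y_1$. We take $\lambda_{de}=\mu(de)$ for $d\in\mathcal D$ and $e\in\mathcal E$, and $\lambda=0$ elsewhere. If $k$ has $\nu$ distinct prime factors in $[y_1,y_2]$, then
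\begin{align*}
W(k)=\frac{(\nu-1)(\nu-2)}2\sum_{d\mid k,\,d\in\mathcal D}\mu(d)\geq0.
\end{align*}

If $e>1$, then $de$ satisfies (A). For $d\in\mathcal D$ we have $p_1\cdots p_{i-1}p_i^2<D_1D_2$ for every $i$. So we can distribute the primes one at a time between two factors $d_1\leq D_1$ and $d_2\leq D_2$: at each step $(d_1p_i)(d_2p_i)<D_1D_2$, and $p_i$ fits into one of them. If at the end $d_2\leq X^{1/4}$, then (B) holds. Otherwise $X^{1/4}<d_2\leq y_2$. This forces $\alpha<5/4-3\eta$ and $y_1<X^{1/4}$, so (A) holds.

The weights are supported below $Dy_2^2\leq X^{\alpha-3\eta}$, so $\sum_{k\in\cK}W(k)/k=\eta\log X\sum_d\lambda_d/d+o(1)$. By Mertens' theorem this gives
\begin{align}\label{eq:G2}
\sum_{k\in\cK}\frac{W(k)}k\leq\eta G_2(\alpha)+O(\eta^2),\qquad G_2(\alpha):=\frac{2(1-L+L^2/2)}{\alpha-1+\max\{\frac{2-\alpha}3,\frac14\}},
\end{align}
where $L=L(\alpha):=\max\{0,\log\frac{2-\alpha}{3(\alpha-1)}\}$.

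In both cases the weights have the following property.
\begin{enumerate}
\item[(P)] For each $j$, the value of $\lambda_{p_1\cdots p_j}$ for $p_1>\dots>p_j$ is determined by finitely many linear inequalities in the numbers $\log p_i/\log X$, with coefficients independent of $X$.
\end{enumerate}

Let $\Theta$ be as in Lemma \ref{lem:presieve} with $y=y_0$ and $s=1/\eta$, so that $\theta$ is supported on $[1,X^\eta]$. Write $k=k^\flat k^\sharp$, where $k^\flat$ collects the prime factors below $y_0$. Then
\begin{align}\label{eq:majorant}
\sum_{p\in\cK}A(p)\leq\sum_{k\in\cK}\Theta(k)W(k^\sharp)\Bigl(\frac{\varrho(k)}kX+r(k)\Bigr).
\end{align}

\subsection{The remainder terms}
The first lemma shows that switching does not change the main term.

\begin{lemma}\label{lem:density}
For each $q\leq X$ there is a number $C_q$ such that for all intervals $J\subseteq[X^{2/3},X^2]$,
\begin{align*}
\sum_{c\in J}\frac{\varrho(cq)}c=C_q\int_J\frac{\mathrm dx}x+O(X^{-1/12+o(1)}).
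\end{align*}
\end{lemma}

\begin{proof}
Let $\chi=(\frac{-4H}{\cdot})$, a non-principal character modulo $4H$, and fix $\sigma\in(1/2,1)$. The hyperbola method and the P\'olya--Vinogradov inequality give, for all $x>0$,
\begin{align*}
\sum_{c\leq x}(1*\chi)(c)=L(1,\chi)x+O(x^\sigma H^{1/4}\log4H).
\end{align*}
Write $\sum_c\varrho(cq)c^{-s}=\zeta(s)L(s,\chi)\sum_ng(n)n^{-s}$. The last series has Euler factor $1-p^{-2s}$ at $p\nmid2Hq$, and its other Euler factors have bounded coefficients. So $\sum_n|g(n)|n^{-\sigma}\precprec1$, and $\sum_{c\leq x}\varrho(cq)=C_qx+O(x^\sigma X^{1/4+o(1)})$. The lemma follows by partial summation, since $\sigma$ may be arbitrarily close to $1/2$.
\end{proof}

\begin{lemma}\label{lem:remainder}
We have $\sum_{k\in\cK}\Theta(k)W(k^\sharp)r(k)\precprec X^{1-\eta/16}$.
\end{lemma}

\begin{proof}
The sum equals
\begin{align*}
\sum_d\lambda_d\sum_{k\in\cK,\,d\mid k}\Theta(k/d)r(k),
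\end{align*}
where $d=p_1\cdots p_j$ with $p_1>\dots>p_j\geq y_0$ and $j\leq2/\eta^2$. We sort these tuples by the inequalities in (P), and by how each subproduct compares with $y_1,y_2,D_1$ and $X^{1/4}$. This gives $O_\eta(1)$ classes, on each of which $\lambda_d$ is constant. On a class with $\lambda_d\neq0$ there is a fixed set of indices whose primes multiply to the divisor in (A) throughout, or to the factor $d_2$ in (B) throughout. Call this product $n$.

Each of the $O_\eta(1)$ inequalities defining the class compares a function $u$ of $n$ with a function $u'$ of the other variables. Such a condition can be removed at the cost of a factor $O(\log X)$. Indeed, $u$ takes at most $X$ values, so after ranking them the condition reads $u\leq u'$ with integers $u,u'\in[0,X]$, and
\begin{align*}
\one\{u\leq u'\}=\int_0^1e^{2\pi i(u'-u)x}\sum_{0\leq l\leq X}e^{-2\pi ilx}\dd x,
\end{align*}
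where the sum over $l$ has $L^1$-norm $O(\log X)$.

\emph{Classes of type (A).} Write $k=mn$ and split into ranges $N\leq n<2N$ with $y_1\leq N\leq y_2$. Then $m\leq M:=X^{\alpha+\eta}/N\leq X^{1-\eta}$ and $M(2N)^4\leq16X^{2-2\eta}$. We remove the class conditions and the condition $mn\in\cK$ as above. This leaves sums $\sum_{m,n}\alpha_m\beta_nr(mn)$ with $\alpha_m\precprec1$ and $|\beta_n|\leq1$, and Theorem \ref{thm:bilinear} applies.

\emph{Classes of type (B).} Expand $\Theta=1*\theta$, with new variable $d_0\leq X^\eta$, and put $q=d_0d_1d_2\leq X^{\alpha-3/4}$. Let $I_c$ be the interval $\{x\in[X,2X]:f(x)/c\in\cK\}$, which is empty unless $c\leq5aX^{2-\alpha}$. Writing $f(\ell)=ck$ gives
\begin{align*}
\sum_{k\in\cK,\,q\mid k}A(k)=\sum_cA(cq;I_c).
\end{align*}
The expected values of the two sides are
\begin{align*}
X\sum_{c:\,cq\in\cK}\frac{\varrho(cq)}{cq}\qquad\text{and}\qquad\int_X^{2X}\sum_{c:\,f(x)/c\in\cK}\frac{\varrho(cq)}{cq}\dd x.
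\end{align*}
In each of them $c$ runs over a subinterval of $[X^{2/3},X^2]$ whose endpoints have ratio $X^\eta$. By Lemma \ref{lem:density}, therefore,
\begin{align*}
\sum_{k\in\cK,\,q\mid k}r(k)=\sum_cr(cq;I_c)+O(X^{11/12+o(1)}/q).
\end{align*}
The error term is acceptable when summed over $q$. In the remaining sum $cq=mn$, where $m=cd_0d_1\leq5aX^{1-2\eta}\leq X^{1-\eta}$ and $n=d_2\leq X^{1/4}$. Each $m$ arises in $\precprec1$ ways, and $I_c$ does not depend on $n$. After removing the class conditions, we conclude by Theorem \ref{thm:bilinear}.
\end{proof}

\subsection{The main term}
Because $W\geq0$, the one-sided hypothesis \eqref{eq:hyp} is enough to replace $\varrho$ by $1$.

\begin{lemma}\label{lem:mainterm}
For large $X$ we have
\begin{align*}
\sum_{k\in\cK}\Theta(k)W(k^\sharp)\frac{\varrho(k)}k\leq\sum_{k\in\cK}\frac{W(k)}k+O(\eta^2).
\end{align*}
\end{lemma}

\begin{proof}
We have $\Theta(k)=\Theta(k^\flat)$ and $W(k^\sharp)\leq\prod_{p\mid k^\sharp}2$. By Lemma \ref{lem:presieve}, the terms with $k^\flat>1$ contribute
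\begin{align*}
\ll e^{-1/\eta}\prod_{y_0\leq p\leq X^2}\Bigl(1+\frac4{p-1}\Bigr)\ll e^{-1/\eta}\eta^{-8}\ll\eta^2.
\end{align*}
Of the other terms, those with $k$ not square-free contribute $O_\eta(1/y_0)$. There remain the $k=p_1\cdots p_j$ with $p_1>\dots>p_j\geq y_0$ and $j\leq2/\eta^2$. By (P), for each $j$ the weight $W(k)\one_\cK(k)$ is a fixed non-negative combination of indicators of polytopes in the variables $u_i=\log p_i/\log X$.

Partial summation in \eqref{eq:hyp} gives, for fixed $0<u<u'\leq2$,
\begin{align*}
\sum_{X^u\leq p<X^{u'}}\frac{\varrho(p)}p\leq\log\frac{u'}u+o(1).
\end{align*}
By Mertens' theorem there is equality when $\varrho$ is replaced by $1$. Approximating a polytope by unions of boxes, we see that the sum of $\varrho(k)/k$ over it is at most $\int\prod_i\mathrm du_i/u_i+o(1)$, while the sum of $1/k$ tends to this integral. So we may replace $\varrho(k)$ by $1$, at the cost of $o(1)$. Finally, we add back all other $k\in\cK$ by positivity.
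\end{proof}

\subsection{Chebyshev's argument}
Suppose that no $f(\ell)$ with $\ell\in[X,2X]$ has a prime factor exceeding $X^{1.312}$. Then
\begin{align*}
(2-o(1))X\log X\leq\sum_{X\leq\ell\leq2X}\log f(\ell)=\sum_{p\leq X^{1.312}}\ \sum_{\substack{j\geq1\\p^j\leq5aX^2}}A(p^j)\log p.
\end{align*}
Since $A(p^j)\leq\varrho(p^j)(X/p^j+1)$, the primes $p\leq X$ contribute at most
\begin{align*}
X\sum_{p\leq X}\frac{\varrho(p)\log p}p+O(X)\leq(1+o(1))X\log X,
\end{align*}
by \eqref{eq:hyp} and by $\varrho(p)\leq2$ for $p\leq X^\eps$. For $X<p\leq X^{1+3\eta}$ we have $j\leq2$ and $A(p^2)\leq A(p)$, so these primes contribute $O(\eta X\log X)$ by Proposition \ref{prop:middle}.

For larger primes only $j=1$ occurs. We cover them by the intervals $\cK$ with $\alpha=1+3\eta,1+4\eta,\dots$. On each we combine \eqref{eq:majorant}, Lemmas \ref{lem:remainder} and \ref{lem:mainterm}, and \eqref{eq:G1} or \eqref{eq:G2}. Dividing by $X\log X$ and letting $X\to\infty$, we arrive at
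\begin{align}\label{eq:final}
1\leq\int_1^{8/7}\alpha G_1(\alpha)\dd\alpha+\int_{8/7}^{1.312}\alpha G_2(\alpha)\dd\alpha+O(\eta).
\end{align}

The first integral is
\begin{align*}
1.71\Bigl(2\log\frac76-\frac17\Bigr)<0.2830.
\end{align*}
On $[8/7,5/4]$ we use $1-L+L^2/2\leq e^{-L}+L^3/6$ and $6\alpha/(2\alpha-1)\leq16/3$ to get
\begin{align*}
\alpha G_2(\alpha)\leq\frac{18\alpha(\alpha-1)}{(2\alpha-1)(2-\alpha)}+\frac89L^3=\frac{12}{2-\alpha}-\frac3{2\alpha-1}-9+\frac89L^3.
\end{align*}
On this interval, of length $3/28$, the function $L$ is convex and falls from $\log2$ to $0$. Hence $\int L^3\leq\frac3{112}(\log2)^3$, and
\begin{align*}
\int_{8/7}^{5/4}\alpha G_2(\alpha)\dd\alpha\leq12\log\frac87-\frac32\log\frac76-\frac{27}{28}+\frac{(\log2)^3}{42}<0.4149.
\end{align*}
Finally,
\begin{align*}
\int_{5/4}^{1.312}\alpha G_2(\alpha)\dd\alpha=\int_{5/4}^{1.312}\frac{8\alpha}{4\alpha-3}\dd\alpha=0.124+\frac32\log1.124<0.2994.
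\end{align*}
The three bounds add up to $0.9973$. This contradicts \eqref{eq:final} for small $\eta$, and Theorem \ref{thm:main} follows. \qed

\end{document}
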